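\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem*{serre}{Theorem (Serre, \cite{Se3})}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{hypotheses}[proposition]{Hypotheses}
\newtheorem{remark}[proposition]{Remark}

\title[Uniform open image and large discriminants]{A uniform open image theorem for elliptic curves whose field of moduli has large discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over the number field $K=\Q(j(E))$. Let $d$ be the degree of $K$, $\delta$ the logarithm of its root discriminant and $h$ the height of $j(E)$. We show that if the Galois image modulo a prime $\ell$ does not contain $\SL_2(\F_\ell)$, then $\delta\le(\frac16+\frac{2d}{\ell})h+C\log(d+h+1)$ with $C$ absolute. For each $t>0$, it follows that Serre's open image theorem is uniform, even in the degree, over all curves with $\delta\ge h/6+td(h+1)$. Normalizers of non-split Cartan subgroups are included.
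\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article establishes a uniform lower bound for the size of the Galois image of an elliptic curve whose $j$-invariant generates a field of large discriminant.

We use the following notation. For an algebraic number $x$, let $d(x)$ be its degree, $h(x)$ its absolute logarithmic Weil height, and
$$\delta(x)=\frac{1}{d(x)}\log|\mathrm{disc}\,\Q(x)|.$$
Let $j\neq0,1728$ be algebraic and let $E$ be an elliptic curve over $K=\Q(j)$ with invariant $j$. We write $d,h,\delta$ for $d(j),h(j),\delta(j)$. The absolute Galois group of $K$ acts on the torsion points of $E$ through a closed subgroup $G$ of $\GL_2(\widehat\Z)$, whose reduction modulo $n$ is denoted by $G_n$. A prime $\ell$ is \emph{exceptional} if $G_\ell$ does not contain $\SL_2(\F_\ell)$.

\begin{serre}
If $E$ has no complex multiplication, then $G$ is open. In particular $E$ has finitely many exceptional primes.
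\end{serre}

Masser and W\"ustholz \cite{MW} made the second assertion effective: there are absolute constants $c_0,\gamma_0$ such that each exceptional prime of such a curve satisfies
\begin{equation}\label{eq:MW}
\ell\le c_0\max(d,h)^{\gamma_0}.
\end{equation}

Serre asked whether the exceptional primes can be bounded in terms of the base field alone. The strong form of the question asks for a bound that depends only on its degree. Over $\Q$, Mazur \cite{Maz} treated Borel subgroups, and Bilu and Parent \cite{BP} treated normalizers of split Cartan subgroups. The remaining difficulty there is the normalizer of a non-split Cartan subgroup. For a fixed prime $\ell$ and bounded degree, the index of the $\ell$-adic image is uniformly bounded (see \cite{CT}). There are also statistical results: Duke \cite{Du} and Zywina \cite{Zy} showed that almost all curves over a fixed field have no exceptional prime.

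Our results apply to individual curves, in every degree, and make no distinction between the types of maximal subgroups.

\begin{thmA}
There is an absolute constant $C$ such that, if $E$ has no complex multiplication and $\ell$ is exceptional for $E$, then
$$\delta\le\Bigl(\frac16+\frac{2d}{\ell}\Bigr)h+C\log(d+h+1).$$
\end{thmA}

\begin{thmB}
Let $t>0$. Consider the curves $E$ without complex multiplication, of all degrees $d$, that satisfy
\begin{equation}\tag{$H_t$}
\delta\ge \frac h6+t\,d\,(h+1).
\end{equation}
\begin{enumerate}
\item Apart from finitely many $j\in\overline\Q$, they have no exceptional prime $\ell>2/t$.
\item The index of $G\cap\SL_2(\widehat\Z)$ in $\SL_2(\widehat\Z)$ is bounded in terms of $t$ alone.
\item If $t>1$, this index is at most $2$ apart from finitely many $j\in\overline\Q$.
\end{enumerate}
\end{thmB}

The hypothesis should be compared with Mahler's inequality $\delta\le(2d-2)h+\log d$, valid for all algebraic numbers \cite{Mah}. In a fixed degree $d\ge2$, a positive proportion of minimal polynomials have squarefree discriminant \cite{BSW}. Almost all of those satisfy $\delta\sim(2d-2)h$, and hence satisfy $(H_t)$ for any given $t<2-\frac{13}{6d}$. Here is an explicit family in which $j$ is integral, so that no argument with Tate curves is available.

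\begin{coro}
There is an absolute constant $C$ with the following property. If $d\ge2$ and $q\ge d^{C}$ is a squarefree integer, then an elliptic curve over $\Q(q^{1/d})$ with invariant $q^{1/d}$ has no exceptional prime $\ell\ge5$.
\end{coro}

These results fall short of a full answer to Serre's question. They settle its strong form only for the curves satisfying $(H_t)$. A given number field contains finitely many such invariants, and we obtain nothing when $j$ is rational.

The proofs rest on an upper bound for $\delta(x)$ when $x$ lifts to a $\Q(x)$-rational point on a cover of the line (Proposition \ref{prop:main}). It is an arithmetic counterpart of the Castelnuovo--Severi inequality. For a fixed curve and points of fixed degree, inequalities of this kind are due to Vojta \cite{Vo} and to Song and Tucker \cite{ST}, and these are the closest earlier results known to us. The new feature is the uniformity. The error term is logarithmic in the degrees of the point and of the cover, and does not involve the height of the cover. We can therefore let the cover run through all the modular curves allowed by \eqref{eq:MW}.

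The method is a determinant form of Bost's slope inequality \cite{Bo}. The use of auxiliary functions to study specializations of algebraic functions is classical (see \cite{Bom}). The discriminant enters because points conjugate under an inertia group lie in one residue disc, where the Schwarz lemma gains a power of the different.

Section \ref{sec:local} recalls the local facts that we need. Section \ref{sec:cover} proves the inequality for covers and deduces a form of Hilbert's irreducibility theorem. Section \ref{sec:ell} contains the proofs of the statements above.

\section{Local properties of covers of the line}\label{sec:local}

\subsection{Places and discriminants}

For a place $v$ of a number field $L$, the absolute value $|\cdot|_v$ extends the usual one on $\Q_v$, and $\C_v$ is the completion of an algebraic closure of $L_v$. We put $n_v=[L_v:\Q_v]/[L:\Q]$, so that $h(x)=\sum_vn_v\log^+|x|_v$. We write $\omega(N)$ for the number of prime factors of $N$.

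The different of an extension of $\Q_p$ with ramification index $e$ divides $pe$ (\cite[III, \S6]{Se1}). Hence a prime $p$ contributes at most
\begin{equation}\label{eq:diff}
\log p+\log d(x)
\end{equation}
to $\delta(x)$.

\subsection{Covers}

\begin{hypotheses}\label{hyp}\
\begin{enumerate}
\item $B\in\Q[X]$ is monic and separable, with set of roots $\Sigma$. Each $a\in\Sigma$ has a weight $e_a\in\{1,2,\dots,\infty\}$, and
$$\theta=-1+\sum_{a\in\Sigma}\Bigl(1-\frac1{e_a}\Bigr).$$
\item $N\ge1$ is a squarefree integer such that $B\in\Z[1/N][X]$ and the discriminant of $B$ is invertible in $\Z[1/N]$. We put $U=\operatorname{Spec}\Z[1/N][X,1/B]$.
\item $V\to U$ is finite \'etale of degree $M$, and $V_\Q$ is connected (not necessarily geometrically connected).
\item If $e_a$ is finite, the ramification indices above $a$ of the smooth compactification of $V_{\overline\Q}$ divide $e_a$.
\end{enumerate}
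\end{hypotheses}

\subsubsection{Primes not dividing $N$}\label{sss:good}

Let $p\nmid N$ and let $W$ be the ring of Witt vectors of $\overline\F_p$. The completed local ring of $\mathbb P^1_W$ at a closed point is $W[[z]]$. According to the point, we take $z=X-a$ with $a\in\Sigma$, or $z=1/X$, or $z=X-x_0$ with $x_0\in W$ and $B(x_0)$ a unit.

The boundary of $U$ is \'etale over $\Z[1/N]$, and its generic points have characteristic $0$, so $V$ is tamely ramified along it. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, the normalization of $W[[z]]$ in $V$ is a product of rings $W[[u]]$, with $u^e=z$ and $p\nmid e$. In the first case $e\le e_a$, and in the third $e=1$. Each factor describes a residue disc $|u|_p<1$ of the compactified cover, and its coordinate $u$ commutes with the action of inertia.

\subsubsection{Arbitrary places}\label{sss:bad}

Consider an algebraic function of degree at most $M$ over $\C_v(X)$ that has neither poles nor ramification above an open disc of radius $R$. If $v$ is archimedean, each of its branches at the centre converges on the whole disc. If $v$ lies above $p$, the theorem of Dwork and Robba \cite[Theorem 3.1]{DR} shows that each branch converges on the concentric open disc of radius $R/(Mp^{1/(p-1)})$. This radius is at least $R/(2M)$.

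\section{The discriminant of a point that lifts to a cover}\label{sec:cover}

In this section we assume Hypotheses \ref{hyp}. The constants $c,c_1,c_2$ depend only on $B$ and on the weights $e_a$.

\begin{proposition}\label{prop:main}
Let $x\notin\Sigma$ be an algebraic number of degree $d$. If $V$ has a $\Q(x)$-rational point above $x$, then
$$\delta(x)\le\Bigl(\theta+\frac{2d}{M}\Bigr)h(x)+\log N+\bigl(\omega(N)+1\bigr)\log(c\,dM).$$
\end{proposition}

We bound, at every place, the leading Taylor coefficient of a function that vanishes to high order at all conjugates of this point. The product formula then gives the result.

\subsection{Auxiliary functions}

\begin{notation}\
\begin{enumerate}
\item Let $y\in V(\Q(x))$ lie above $x$, and let $L$ be a finite Galois extension of $\Q$ containing $x$ and $\Sigma$. The embeddings $\sigma_1,\dots,\sigma_d$ of $\Q(x)$ in $L$ give points $y_i\in V(L)$ above $x_i=\sigma_i(x)$.
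\item If $v$ is a finite place of $L$, put $\gamma_{v,i}=-\log|\sigma_i\mathfrak d|_v$, where $\mathfrak d$ is the different of $\Q(x)$. For each $i$ we have $\sum_vn_v\gamma_{v,i}=\delta(x)$.
\item At every place $v$ put
$$\tau_{v,i}=\sum_{a\in\Sigma}\Bigl(1-\frac1{e_a}\Bigr)\log^+\frac1{|x_i-a|_v}-\log^+|x_i|_v .$$
\end{enumerate}
\end{notation}

Since $h(x_i-a)\le h(x)+h(a)+\log2$, we have
\begin{equation}\label{eq:tau}
\sum_vn_v\tau_{v,i}\le\theta h(x)+c_1 .
\end{equation}

Choose a basis $w_1,\dots,w_M$ of the field $\Q(V)$ over $\Q(X)$ whose elements are integral over $\Z[X]$. Choose $b\ge0$ such that every $w_s/X^b$ is integral over $\Z[1/X]$. For $n\ge2$, let $\mathcal F_n$ be the $\Q$-vector space with basis
$$X^kw_s\qquad(0\le k<n,\ 1\le s\le M).$$
Only $n$ will tend to infinity, so the constants implied by $O(\cdot)$ may depend on all the other data.

For $f\in\mathcal F_n\otimes\C_v$, let $\|f\|_v$ be the maximum norm of its coordinates if $v$ is finite, and their Euclidean norm otherwise. The integral equations of the $w_s$ give, for all $P\in V(\C_v)$,
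\begin{equation}\label{eq:growth}
\log|f(P)|_v\le\log\|f\|_v+(n+b)\log^+|X(P)|_v+\varepsilon_v,
\end{equation}
where $\varepsilon_v=0$ at finite places and $\varepsilon_v=O(\log n)$ at archimedean ones.

Let $\lambda_{i,m}(f)$ be the coefficient of $(X-x_i)^m$ in the expansion of $f$ at $y_i$. We say that $f$ has \emph{order at least $m$} if $\lambda_{i,m'}(f)=0$ for all $i$ and all $m'<m$. Suppose that this holds and that $u-u_0$ is another local parameter at $y_i$. Then $\lambda_{i,m}(f)$ is the coefficient of $(u-u_0)^m$ in $f$, multiplied by $(du/dX)(y_i)^m$.

\subsection{Finite places outside $N$}

\begin{lemma}\label{lem:good}
Let $v$ be a finite place not dividing $N$. If $f\in\mathcal F_n\otimes\C_v$ has order at least $m$, then for every $i$,
$$\log|\lambda_{i,m}(f)|_v\le\log\|f\|_v+(n+b)\log^+|x_i|_v+m(\tau_{v,i}-\gamma_{v,i}).$$
\end{lemma}

\begin{proof}
Let $u$ be the coordinate of \S\ref{sss:good} on the residue disc of $y_i$, and put $u_0=u(y_i)$. Let $F=f$ if $|x_i|_v\le1$, and $F=f/X^{n+b}$ otherwise. By the choice of the $w_s$ and of $b$, the function $F$ is a power series in $u$ whose coefficients have absolute value at most $\|f\|_v$.

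Let $Q$ be the minimal polynomial of $u_0$ over $W[1/p]$. Its roots are the coordinates of the conjugates of $y_i$ under inertia. These conjugates are among $y_1,\dots,y_d$, so $F$ vanishes to order at least $m$ at each root. Dividing a bounded series by $u-u'$, where $u'$ is a zero with $|u'|_v<1$, does not increase the supremum of its coefficients. Hence $F=Q^mF_1$ with $|F_1(u_0)|_v\le\|f\|_v$. The coefficient of $(u-u_0)^m$ in $F$ therefore has absolute value at most $\|f\|_v|Q'(u_0)|_v^m$.

The field of definition of $y_i$ is $\Q(x_i)$. So the integral element $u_0$ generates $W[1/p](x_i)$ over $W[1/p]$, and the different of this extension divides $Q'(u_0)$. That is, $\log|Q'(u_0)|_v\le-\gamma_{v,i}$.

It remains to check that $\log|du/dX|_v\le\tau_{v,i}$ at $y_i$. There are three cases.
\begin{itemize}
\item If $u^e=X-a$, then $|du/dX|_v=|x_i-a|_v^{-(1-1/e)}$, and $e\le e_a$.
\item If $u^e=1/X$, then $|du/dX|_v=|u_0/x_i|_v\le|x_i|_v^{-1}$.
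\item If $u=X-x_0$, both sides are zero. \qedhere
\end{itemize}
\end{proof}

\subsection{Places above $N$ and archimedean places}

Put $r_v=\eta_v=1/d$ if $v$ is archimedean. Put $r_v=1/(2M)$ and $\eta_v=0$ if $v$ divides $N$.

\begin{lemma}\label{lem:bad}
Let $v$ be archimedean or divide $N$. If $f\in\mathcal F_n\otimes\C_v$ has order at least $m$, then for every $i$,
$$\log|\lambda_{i,m}(f)|_v\le\log\|f\|_v+\varepsilon_v+(n+b)\bigl(\log^+|x_i|_v+\eta_v\bigr)+m\Bigl(\tau_{v,i}+\log\frac1{r_v}+c_2\Bigr).$$
\end{lemma}

\begin{proof}
Choose $0<\kappa\le1/2$ and $A\ge1$, depending only on $\Sigma$, such that $|a-a'|_v\ge2\kappa$ and $|a|_v\le A$ for all places $v$ and all $a\neq a'$ in $\Sigma$.

Suppose first that $|x_i-a|_v<\kappa$ for some $a$ of finite weight $e=e_a$. Substitute $X=a+u^e$ and choose $u_0$ with $u_0^e=x_i-a$. By Hypothesis \ref{hyp}(4), the $w_s$ become algebraic functions of $u$ without poles or ramification above $|u|_v<(2\kappa)^{1/e}$. This disc contains the open disc of centre $u_0$ and radius
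$$\rho=(2\kappa)^{1/e}-\kappa^{1/e}\le 1/e.$$
By \S\ref{sss:bad}, the branch of $f$ at $y_i$ converges for $|u-u_0|_v<r_v\rho$. There $|X-x_i|_v\le e|u-u_0|_v<r_v$, so
\begin{equation}\label{eq:disc}
\log^+|X|_v\le\log^+|x_i|_v+\eta_v .
\end{equation}
We apply Cauchy's inequality with the bound \eqref{eq:growth}. The lemma follows in this case, because
$$|du/dX|_v\le e\,|x_i-a|_v^{-(1-1/e)}$$
at $y_i$, and $|x_i|_v\le A+1$.

Suppose now that there is no such $a$. Let $\rho$ be the smallest of the numbers $\max(1,|x_i|_v)$ and $|x_i-a|_v$ for $a\in\Sigma$. The branch of $f$ at $y_i$ converges for $|X-x_i|_v<r_v\rho$, and \eqref{eq:disc} holds there. If $|x_i|_v\ge2A$, then $\rho\ge|x_i|_v/2$. If $|x_i|_v<2A$, then
$$\rho\ge\kappa\prod_{e_a=\infty}\min(1,|x_i-a|_v).$$
In both cases $\log(1/\rho)\le\tau_{v,i}+c_2$, and Cauchy's inequality again gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

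The common kernel of all the forms $\lambda_{i,m}$ on $\mathcal F_n\otimes L$ is stable under $\mathrm{Gal}(L/\Q)$, so it is spanned by elements of $\mathcal F_n$. Since $V_\Q$ is an integral curve, a nonzero element of $\mathcal F_n$ has a nonzero expansion at $y$. The common kernel is therefore zero.

List the forms by increasing $m$, and discard each one that is a linear combination of its predecessors. This leaves a basis
$$\mu_k=\lambda_{i_k,m_k}\qquad(0\le k<Mn)$$
of the dual space. Let $Z_k$ be the common kernel of $\mu_0,\dots,\mu_{k-1}$. By construction, every element of $Z_k$ has order at least $m_k$. Each value of $m$ occurs at most $d$ times, so $m_k\ge\lfloor k/d\rfloor$. The mean $\overline m$ of the $m_k$ thus satisfies
\begin{equation}\label{eq:mean}
\overline m\ge\frac{Mn}{2d}-1 .
\end{equation}

Let $\Delta\in L^\times$ be the determinant of the $\mu_k$ on the basis $X^kw_s$. At each place $v$, the space $\mathcal F_n\otimes\C_v$ has an orthonormal basis $(f_k)$ with $f_k\in Z_k\otimes\C_v$. The change of basis has determinant of absolute value $1$, and the matrix of the $\mu_k$ on the new basis is triangular. Hence
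$$|\Delta|_v=\prod_k|\mu_k(f_k)|_v .$$

We bound each factor by Lemma \ref{lem:good} or Lemma \ref{lem:bad}, sum over $v$, and divide by $Mn$. The product formula and \eqref{eq:tau} give
$$0\le(n+b)\Bigl(h(x)+\frac1d\Bigr)+\overline m\,(\beta-\gamma)+O(\log n),$$
where
$$\beta=\theta h(x)+c_1+\log d+\omega(N)\log(2M)+\bigl(\omega(N)+1\bigr)c_2$$
and $\gamma$ is the contribution to $\delta(x)$ of the primes not dividing $N$.

If $\gamma>\beta$, we insert \eqref{eq:mean}, divide by $n$ and let $n$ tend to infinity. This gives
$$\gamma\le\beta+\frac{2d}{M}\Bigl(h(x)+\frac1d\Bigr),$$
which also holds trivially if $\gamma\le\beta$. Finally $\delta(x)\le\gamma+\log N+\omega(N)\log d$ by \eqref{eq:diff}. \qed

\subsection{Hilbert's irreducibility theorem}

\begin{corollary}\label{cor:HIT}
Let $P\in\Q[X,Y]$ be irreducible and of positive degree in $Y$. There is a constant $C_P$ such that, for every algebraic number $x$ with
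$$\delta(x)>\bigl(d(x)+C_P\bigr)h(x)+C_P\log\bigl(2d(x)\bigr),$$
the Galois group of $P(x,Y)$ over $\Q(x)$ equals that of $P$ over $\Q(X)$.
\end{corollary}

\begin{proof}
For suitable $B$ and $N$, the splitting field of $P$ defines a finite \'etale Galois cover $T\to U$. We include in $\Sigma$ the zeros of the leading coefficient and of the discriminant of $P$, and take all weights infinite. For $C_P$ large, the hypothesis excludes $x\in\Sigma$. If the specialized group is a proper subgroup $H$, then $T/H$ has degree $M\ge2$ and has a $\Q(x)$-rational point above $x$. For $C_P$ large this contradicts Proposition \ref{prop:main}.
\end{proof}

\begin{remark}
The coefficient $d(x)+C_P$ is optimal up to the value of $C_P$. Take $P=Y^2-X$, an odd integer $d$, large primes $q<p<2q$, and $x=(p/q)^{2/d}$. Then $P(x,Y)$ is reducible over $\Q(x)$. Both $p$ and $q$ are totally ramified in this field, so $\delta(x)\ge(d-1)h(x)-\log2$.
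\end{remark}

\section{The case of elliptic curves}\label{sec:ell}

We return to the notation of the introduction. Let $I_n$ be the index of $\pm G_n$ in $\GL_2(\Z/n\Z)$.

\subsection{Modular covers}

The following statement also holds for curves with complex multiplication.

\begin{proposition}\label{prop:level}
There is an absolute constant $C_1$ such that, for all $n\ge1$,
$$\delta\le\Bigl(\frac16+\frac{2d}{I_n}\Bigr)h+C_1\,\omega(6n)\log(2dn).$$
\end{proposition}

\begin{proof}
Take $B=X(X-1728)$, $e_0=3$ and $e_{1728}=2$, so that $\theta=1/6$. Let $N$ be the product of the primes dividing $6n$. The equation
$$y^2+xy=x^3-\frac{36}{X-1728}\,x-\frac1{X-1728}$$
has discriminant $X^2/(X-1728)^3$. It defines an elliptic curve $\mathcal E$ over $U$ with invariant $X$. The bases of $\mathcal E[n]$ form an \'etale $\GL_2(\Z/n\Z)$-torsor $T$ over $U$. Put $V=T/(\pm G_n)$. This is a finite \'etale cover of degree $I_n\le n^4$.

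The generic fibre of $T/\{\pm1\}$ is connected, because the field of modular functions of level $n$ has Galois group $\GL_2(\Z/n\Z)/\{\pm1\}$ over $\Q(X)$ \cite[Theorem 6.6]{Sh}. So $V_\Q$ is connected. Its complex components are open subsets of quotients of the upper half-plane by subgroups of $\mathrm{PSL}_2(\Z)$. Hence the ramification indices divide $3$ above $0$ and divide $2$ above $1728$.

Since $E$ is a quadratic twist of the fibre $\mathcal E_j$, the cover $V$ has a $K$-rational point above $j$. We conclude by Proposition \ref{prop:main}.
\end{proof}

\subsection{Exceptional primes}

\begin{lemma}\label{lem:index}
If $\ell$ is exceptional, then $I_\ell\ge\ell$.
\end{lemma}

\begin{proof}
Suppose that $I_\ell<\ell$. An element of order $\ell$ then acts trivially on the cosets of $\pm G_\ell$, so it lies in $\pm G_\ell$. It even lies in $G_\ell$: this is clear for $\ell=2$, and for odd $\ell$ the element is a power of its square. But the elements of order $\ell$ generate $\SL_2(\F_\ell)$.
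\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{prop:level} and Lemma \ref{lem:index} give
\begin{equation}\label{eq:ell}
\delta\le\Bigl(\frac16+\frac{2d}{\ell}\Bigr)h+3C_1\log(2d\ell).
\end{equation}
It remains to bound $\log\ell$ by \eqref{eq:MW}.
\end{proof}

\begin{proof}[Proof of the corollary of the introduction]
The number $j=q^{1/d}$ has degree $d$ and height $(\log q)/d$. Every prime factor of $q$ is totally ramified in $\Q(j)$, so $\delta\ge(1-1/d)\log q$. For $\ell\ge5$ and $d\ge2$ we obtain
$$\delta-\Bigl(\frac16+\frac{2d}\ell\Bigr)h\ge\Bigl(\frac35-\frac7{6d}\Bigr)\log q\ge\frac{\log q}{60}.$$
Suppose that $q\ge d^C$ with $C$ large. By \eqref{eq:ell}, which holds for all curves, the prime $5$ is not exceptional. Then $G_5$ is not solvable, so $E$ has no complex multiplication. Theorem A now excludes every $\ell\ge5$.
\end{proof}

\subsection{The adelic image}

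For a squarefree integer $m$, write $\Z_m=\prod_{p\mid m}\Z_p$. Commutator subgroups are understood to be closed. The next lemma collects standard arguments from \cite[IV, \S3.4]{Se2}.

\begin{lemma}\label{lem:group}
Let $m$ be a squarefree multiple of $30$ divisible by all the exceptional primes. Suppose that $I_{m^k}=I_{m^{k+1}}$ for some $k\ge2$. Let $H$ be the projection of $\pm G$ to $\GL_2(\Z_m)$. Then $H$ contains $1+m^k\mathrm M_2(\Z_m)$, and $G$ contains
$$[H,H]\times\prod_{\ell\nmid m}\SL_2(\Z_\ell).$$
\end{lemma}

\begin{proof}
The equality of the indices means that $H$ meets every class $1+m^kA$ modulo $m^{k+1}$. For $k'\ge2$ we have
$$(1+m^{k'}A)^m\equiv1+m^{k'+1}A\pmod{m^{k'+2}}.$$
The same property therefore holds for all exponents larger than $k$. As $H$ is closed, the first assertion follows.

Let $\ell\nmid m$, and let $D$ be the group of elements of $G$ whose components outside $\ell$ are trivial. The simple group $\mathrm{PSL}_2(\F_\ell)$ is a composition factor of $G$. Since $\ell\ge7$, Dickson's classification shows that it is not a composition factor of any closed subgroup of $\prod_{p\ne\ell}\GL_2(\Z_p)$. So it is a composition factor of $D$, and the reduction of $D$ contains $\SL_2(\F_\ell)$. Then $[D,D]$ is a closed subgroup of $\SL_2(\Z_\ell)$ that surjects onto $\SL_2(\F_\ell)$. It equals $\SL_2(\Z_\ell)$ by \cite[IV, \S3.4, Lemma 3]{Se2}.

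Thus $G$ contains $\prod_{\ell\nmid m}\SL_2(\Z_\ell)$. Finally, $[G,G]$ lies in $\SL_2(\widehat\Z)$ and projects onto $[H,H]$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M_0$ be the least integer greater than $2/t$, and put $\eta=t-2/M_0>0$. Under $(H_t)$, every integer $M>2/t$ satisfies
\begin{equation}\label{eq:margin}
\delta-\Bigl(\frac16+\frac{2d}M\Bigr)h\ge\eta\,d\,(h+1).
\end{equation}
If there is an exceptional prime $\ell>2/t$, Theorem A gives $\eta\,d(h+1)\le C\log(d+h+1)$. Then $d$ and $h$ are bounded in terms of $t$, and (1) follows from Northcott's theorem.

Let $m$ be the product of the primes up to $\max(5,2/t)$, and fix $k_0\ge3$ with $2^{k_0-2}>2/t$. If $I_{m^{k_0}}>2/t$, then \eqref{eq:margin} and Proposition \ref{prop:level} again bound $d$ and $h$ in terms of $t$. So, outside a finite set of invariants depending only on $t$, every exceptional prime divides $m$ and $I_{m^{k_0}}\le2/t$.

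Take $j$ outside this set. Each of the integers $I_{m^2},I_{m^3},\dots,I_{m^{k_0}}$ divides the next. By the choice of $k_0$, two consecutive ones are equal, and Lemma \ref{lem:group} applies. The group $[H,H]$ contains the commutator subgroup of $1+m^{k_0}\mathrm M_2(\Z_m)$, which is an open subgroup of $\SL_2(\Z_m)$ depending only on $t$. This bounds the index in (2).

For each of the finitely many remaining invariants, $[G,G]$ is open in $\SL_2(\widehat\Z)$ by Serre's theorem, and it is unchanged by quadratic twists. This completes the proof of (2).

If $t>1$ and $j$ lies outside the finite set, then $I_{m^{k_0}}=1$, so $H=\GL_2(\Z_m)$. The commutator subgroup of this group has index $2$ in $\SL_2(\Z_m)$, which gives (3).
\end{proof}

\end{document}
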